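\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\X{\mathcal{X}}
\newcommand\PP{\mathcal{P}}
\newcommand\Lip{{\operatorname{Lip}}}
\newcommand\poly{\operatorname{poly}}
\newcommand\Span{\operatorname{Span}}
\newcommand\dist{\operatorname{dist}}
\newcommand\ad{\operatorname{ad}}
\newcommand\nz[1]{\Vert #1\Vert_{\R/\Z}}

\begin{document}

\title{Polynomial orbits on nilmanifolds via short progressions}
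\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Green and Tao states that a finite polynomial orbit on a nilmanifold is $\delta$-equidistributed unless some nonzero horizontal character of size $\delta^{-O(1)}$ varies slowly along it. We give a short self-contained proof, with polynomial bounds and in any number of parameters, and deduce their factorization theorem.

We cut the orbit into progressions with only $\delta^{-O(1)}$ terms and very large common difference. On each of these the orbit can be treated as a linear flow, and the classical ergodic argument applies with polynomial losses.
\end{abstract}

\maketitle

\section{Introduction}

\textsc{Orbits on nilmanifolds.} Many applications of higher order Fourier analysis depend on knowing how a finite piece of a polynomial orbit is distributed on a nilmanifold. The basic result is the quantitative Leibman theorem of Green and Tao \cite{gt}, and our purpose is to give a simpler proof of it. We first recall the objects involved.

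\begin{definition}[Nilmanifolds and polynomial sequences]
A \emph{nilmanifold} is a quotient $G/\Gamma$ of a connected, simply connected nilpotent Lie group by a discrete cocompact subgroup. It carries a unique $G$-invariant probability measure. A \emph{filtration} $G_\bullet$ of degree at most $d$ is a decreasing sequence of closed connected subgroups with $G_0=G_1=G$, with $G_{d+1}$ trivial, and with $[G_i,G_j]\subseteq G_{i+j}$. For $g:\Z^\ell\to G$ put $\partial_hg(n):=g(n+h)g(n)^{-1}$. We write $g\in\poly(\Z^\ell,G_\bullet)$ if every $i$-fold derivative $\partial_{h_1}\cdots\partial_{h_i}g$ is $G_i$-valued.
\end{definition}

\begin{definition}[Equidistribution]
A finite family $(x_n)_{n\in P}$ in $G/\Gamma$ is \emph{$\delta$-equidistributed} if
\[ \Big|\E_{n\in P}F(x_n)-\int_{G/\Gamma}F\Big|\leq\delta\|F\|_\Lip \]
for each Lipschitz $F:G/\Gamma\to\C$. Here $\E$ denotes an average. A family indexed by $[N]:=\Z\cap[1,N]$ is \emph{totally $\delta$-equidistributed} if this holds on each progression $P\subseteq[N]$ with at least $\delta N$ terms.
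\end{definition}

A \emph{horizontal character} is a continuous homomorphism $\eta:G\to\R$ with $\eta(\Gamma)\subseteq\Z$. (Reduction modulo $1$ identifies these with the characters of \cite{gt}.) Leibman \cite{leibman}, extending a theorem of Leon Green \cite{lgreen}, showed that they account for every failure of an infinite polynomial orbit to equidistribute.

\medskip
\textsc{The theorems of Green and Tao.} The next two results are \cite[Theorems 2.9 and 1.19]{gt}. The remaining terminology is explained in \S\ref{sec-statements}.

\begin{theorem}[Quantitative Leibman theorem]\label{main}
Let $0<\delta<1/2$ and $N\geq1$. Let $G/\Gamma$ have dimension $m$, a filtration $G_\bullet$ of degree at most $d$, and an adapted $1/\delta$-rational Mal'cev basis. If $g\in\poly(\Z,G_\bullet)$ and $(g(n)\Gamma)_{n\in[N]}$ is not $\delta$-equidistributed, then some horizontal character $\eta$ satisfies
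\[ 0<|\eta|\leq\delta^{-O_{m,d}(1)},\qquad \|\eta\circ g\|_{C^\infty[N]}\leq\delta^{-O_{m,d}(1)}. \]
\end{theorem}

\begin{theorem}[Factorization theorem]\label{factor}
Let $M_0,N\geq1$ and $A>0$. Let $G/\Gamma$ have dimension $m$, a filtration $G_\bullet$ of degree at most $d$, and an adapted $M_0$-rational Mal'cev basis $\X$. For each $g\in\poly(\Z,G_\bullet)$ one can find an integer $M$ with $M_0\leq M\leq(2M_0)^{O_{A,m,d}(1)}$, a closed connected subgroup $G'$ in which $\Gamma':=\Gamma\cap G'$ is cocompact, a Mal'cev basis $\X'$ for $G'/\Gamma'$ whose members have height at most $M$ relative to $\X$, and a factorization $g=\varepsilon g'\gamma$ in $\poly(\Z,G_\bullet)$, such that
\begin{enumerate}
\item $d_\X(\varepsilon(n),\mathrm{id}_G)\leq M$ and $d_\X(\varepsilon(n),\varepsilon(n-1))\leq M/N$ for $n\in[N]$;
\item $g'$ is $G'$-valued, and $(g'(n)\Gamma')_{n\in[N]}$ is totally $M^{-A}$-equidistributed in $G'/\Gamma'$ for the metric $d_{\X'}$;
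\item each $\gamma(n)$ has a power $\gamma(n)^k\in\Gamma$ with $k\in[M]$, and $\gamma(n)\Gamma$ has period at most $M$.
\end{enumerate}
\end{theorem}

\textsc{Earlier proofs.} Green and Tao prove Theorem \ref{main} by van der Corput differencing at the full scale $N$. This produces a family of orbits in the fibre product $G\times_{G_2}G$, which must be given its own filtration, basis and metric. The characters supplied by induction on the degree are transferred back to $G$ by a lemma on bracket polynomials. When that fails, the filtration is changed, the sequence is factorized, and a second induction begins. For boxes with unequal sides, the erratum \cite{erratum} runs the whole argument again in several variables.

The later proofs known to us follow the same strategy. Tao and Ter\"av\"ainen \cite[Appendix A]{tt} track the dependence on $m$. Leng \cite{leng} uses a refined bracket polynomial lemma to obtain a stronger conclusion, with exponents polynomial in $m$. Our exponents are effective, but we do not recover his dependence on $m$.

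Leibman's qualitative proof has a simpler plan: lift the polynomial orbit to a linear one, following Furstenberg \cite{furstenberg-book}, and use the fact that a linear orbit equidistributes in a union of subnilmanifolds. Green and Tao explain why this plan does not work at the scale $N$. The following is a version of their example.

\medskip
\textit{Example.} The sequence $\alpha n^2$ on $\R/\Z$ lifts to the orbit $(2\alpha n,\alpha n^2)$ of a skew shift. If $\alpha=N^{-3/2}$, the first coordinate hardly moves for $n\in[N]$. The orbit stays near a circle, but its motion along that circle is still quadratic. On a much shorter interval the difficulty disappears, but so does the information needed for Theorem \ref{main}.

Consider instead a progression $n+jh$, where $0\leq j<\delta^{-C}$ and $h$ is as large as $\delta^{C+1}N$. The first coordinate of the lift of $j\mapsto\alpha(n+jh)^2$ rotates by $2\alpha h^2$. For large $N$ and most $h$, this is far from all rationals of small denominator. \hfill$\diamond$

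\medskip
\textsc{The present argument.} Our main observation is that such progressions rescue Leibman's plan in general. We show that every polynomial orbit satisfies a weak dichotomy: either a given test function has nearly the correct average over \emph{some} initial segment of length at most $\delta^{-O(1)}$, or $\eta(g(1))-\eta(g(0))$ is very near an integer for some small nonzero horizontal character $\eta$. There is no $N$ in this statement, so its proof can afford losses that are polynomial in the length of the orbit. We apply it to all the sequences $j\mapsto g(n+jh)$. If $g$ is not equidistributed on $[N]$, then one $\eta$ makes $\eta(g(n+h))-\eta(g(n))$ nearly integral for many pairs $(n,h)$. This is a statement about an ordinary real polynomial, and a counting lemma finishes the proof.

Thus the fibre product, the bracket polynomials and the changes of filtration all disappear. We also need no Weyl inequality, no cube groups and no lower bounds for the metric. Several parameters require no additional argument on the nilmanifold.

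The individual tools are old. Proposition \ref{flow} is a quantitative form of Furstenberg's argument for unique ergodicity of skew products \cite{furstenberg}, combined with the commutator argument behind Leon Green's theorem (see Parry \cite{parry}). Its vertical Fourier expansion is that of \cite[\S3]{gt}, and its use of Cauchy--Schwarz to combine equidistribution with decay of correlations is in the manner of Venkatesh \cite{venkatesh}. Suspending a skew shift to a nilflow is standard; see for example \cite{ff}. The covering argument in \S\ref{sec-proof} comes from the proof of the ergodic theorem by Katznelson and Weiss \cite{kw}. Restriction to progressions also appears in \cite[\S3]{erratum}, where long progressions of small difference reduce the case of a cube to Theorem \ref{main}. The deduction of Theorem \ref{factor} follows \cite[\S\S9--10]{gt}.

\section{Definitions and the general statement}\label{sec-statements}

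\textsc{Exponential coordinates.} We identify each connected, simply connected nilpotent Lie group with its Lie algebra by the exponential map. The product is then given by the finite Baker--Campbell--Hausdorff series
\[ xy=x+y+\tfrac12[x,y]+\cdots, \]
and from now on brackets are Lie brackets. The identity is $0$, powers are given by $x^t=tx$, and $xyx^{-1}=e^{\ad x}y$. Closed connected subgroups are subalgebras, and continuous homomorphisms are Lie algebra homomorphisms. We take these facts for granted; see \cite[Chapter 1]{cg}. We also use the elementary fact that a proper subalgebra $S$ of a nilpotent Lie algebra $G$ has $S+[G,G]\neq G$.

The \emph{height} of a reduced fraction $a/b$ is $\max(|a|,|b|)$. The height of a rational vector or linear form is the largest height of a coordinate.

\begin{definition}[Mal'cev bases]
A basis $\X=(X_1,\dots,X_m)$ of $G$ is a \emph{Mal'cev basis} for $G/\Gamma$, \emph{adapted} to $G_\bullet$, if the following hold. The spaces $\Span(X_i,\dots,X_m)$ are ideals, and include all the nonzero $G_j$. The map $u\mapsto X_1^{u_1}\cdots X_m^{u_m}$ is a bijection $\R^m\to G$ taking $\Z^m$ onto $\Gamma$. We denote its inverse by $\psi$. The basis is \emph{$Q$-rational} if its structure constants are rationals of height at most $Q$.
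\end{definition}

As in \cite{gt}, $d_\X$ is the largest metric on $G$ with $d_\X(x,y)\leq|\psi(xy^{-1})|_\infty$. The quotient $G/\Gamma$ has the quotient metric, and $\|F\|_\Lip$ is the sum of $\sup|F|$ and the Lipschitz constant of $F$. A horizontal character is a linear form vanishing on $[G,G]$. It is determined by the integers $\eta(X_i)$, and we put $|\eta|:=\max_i|\eta(X_i)|$.

\medskip
\textsc{Several parameters.} For $\vec N=(N_1,\dots,N_\ell)$ and a multi-index $j$, write $[\vec N]:=\prod_i[N_i]$ and $\vec N^j:=\prod_iN_i^{j_i}$. The \emph{smoothness norm} of a real polynomial $P(n)=\sum_j\beta_j\prod_i\binom{n_i}{j_i}$ is
\[ \|P\|_{C^\infty[\vec N]}:=\max_{j\neq0}\vec N^j\nz{\beta_j}, \]
where $\nz{\cdot}$ is the distance to the nearest integer. We shall prove the following result, which is \cite[Theorem 8.6]{gt} as corrected in \cite{erratum}. Theorem \ref{main} is the case $\ell=1$.

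\begin{theorem}[Quantitative Leibman theorem on boxes]\label{multi}
Let $\delta$, $G/\Gamma$ and $G_\bullet$ be as in Theorem \ref{main}, and let $g\in\poly(\Z^\ell,G_\bullet)$. Suppose that $N_1,\dots,N_\ell\geq1$ are all equal, or are all at least $\delta^{-C}$ for a suitable $C=C(m,d,\ell)$. If $(g(n)\Gamma)_{n\in[\vec N]}$ is not $\delta$-equidistributed, then some horizontal character $\eta$ satisfies
\[ 0<|\eta|\leq\delta^{-O_{m,d,\ell}(1)},\qquad\|\eta\circ g\|_{C^\infty[\vec N]}\leq\delta^{-O_{m,d,\ell}(1)}. \]
\end{theorem}

\textsc{Conventions on complexity.} Implied constants may always depend on dimensions, degrees and the number of variables. Any other dependence is shown by a subscript. The parameters $Q,M,R$ are at least $2$, so constant factors can be absorbed into their powers. We write $e(\theta):=e^{2\pi i\theta}$.

Within the proof we use something more flexible than a Mal'cev basis, close to the weak bases of \cite[Appendix A]{gt}.

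\begin{definition}[Complexity]\label{complexity}
A basis $e_1,\dots,e_r$ of a Lie algebra $H$ is \emph{triangular} if $[H,e_i]\subseteq\Span(e_{i+1},\dots,e_r)$ for all $i$. Given such a basis, identify $H$ with $\R^r$ and let $|\cdot|$ be the Euclidean norm. For a subgroup $\Lambda$, we say that $H/\Lambda$ has \emph{complexity at most $M$} if the structure constants have height at most $M$ and
\[ q\Z^r\subseteq\Lambda\subseteq q^{-1}\Z^r\qquad\text{for some }q\in[M]. \]
A subspace has \emph{height at most $M$} if it is spanned by integer vectors of length at most $M$.
\end{definition}

By Cramer's rule, sums, intersections, brackets, kernels and annihilators formed from data of height at most $M$ have height $M^{O(1)}$. We use this without comment.

If $K\subseteq H$ is a subalgebra of finite height and $\Lambda_K:=\Lambda\cap K$, then $K/\Lambda_K$ is a nilmanifold (Lemma \ref{coords}). We regard a function $f$ on it as a right $\Lambda_K$-invariant function on $K$, and let $\|f\|$ be the least number such that
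\[ |f(x)|\leq\|f\|,\qquad|f(vx)-f(x)|\leq\|f\|\,|v|\qquad(v,x\in K). \]
Restriction to a smaller subalgebra does not increase this norm. We have $\|f_1f_2\|\leq2\|f_1\|\|f_2\|$. Since $avx=(e^{\ad a}v)ax$, we also have
\begin{equation}\label{translate}
\|f(a\,\cdot)\|\leq(M+|a|)^{O(1)}\|f\|\qquad(a\in K).
\end{equation}

\textsc{Plan of the paper.} The counting lemma for real polynomials is in \S\ref{sec-real}. We treat linear flows in \S\ref{sec-flows}, and obtain the weak dichotomy in \S\ref{sec-lift}. Theorem \ref{multi} is proved in \S\ref{sec-proof} and Theorem \ref{factor} in \S\ref{sec-factor}. The appendix proves three routine lemmas about coordinates. No result of \cite{gt} is assumed.

\section{Polynomials which are often near an integer}\label{sec-real}

The following lemma of Vinogradov type is well known; compare \cite[Lemmas 3.2 and 4.5]{gt} and \cite[\S2]{erratum}. It can be proved by counting alone.

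\begin{lemma}[Recurrent polynomials]\label{vino}
There is $C_0=C_0(d,\ell)$ with the following property. Let $P(n)=\sum_j\alpha_jn^j$ be a real polynomial of degree at most $d$ in $\ell$ variables. Suppose that $0<\epsilon\leq R^{-C_0}$, that $N_1,\dots,N_\ell\geq R^{C_0}$ are integers, and that $\nz{P(n)}\leq\epsilon$ for a proportion at least $1/R$ of the points of $[\vec N]$. Then there is a positive integer $q\leq R^{O(1)}$ such that
\[ \nz{q\alpha_j}\leq R^{O(1)}\epsilon/\vec N^j\qquad\text{for all $j$, including $j=0$.} \]
\end{lemma}

\begin{proof}
First let $\ell=1$, and let $S\subseteq[N]$ be the set where $\nz{P(n)}\leq\epsilon$. We induct on $d$, the case $d=0$ being trivial. It suffices to find $q$ for the leading coefficient alone. Indeed, $qP(n)-q\alpha_dn^d$ is then within $R^{O(1)}\epsilon$ of an integer on $S$, and the inductive hypothesis applies to it.

Suppose that $d=1$. Two members of $S$ differ by some positive $q\leq2R$, so $\beta:=\nz{q\alpha_1}\leq2\epsilon$. We may assume that $\beta>0$. Along each residue class modulo $q$, the values of $P$ are congruent modulo $1$ to a real progression with step $\pm\beta$ and diameter at most $\beta N/q$. This comes within $\epsilon$ of at most $\beta N/q+2$ integers, and each of them accounts for at most $2\epsilon/\beta+1\leq4\epsilon/\beta$ terms. Thus
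\[ N/R\leq|S|\leq4\epsilon N+8q\epsilon/\beta. \]
As $\epsilon\leq1/(8R)$, we get $\beta\leq32R^2\epsilon/N$.

Suppose that $d\geq2$. At least $N/(8R^2)$ numbers $h\in[N]$ have at least $N/(8R^2)$ representations as a difference of members of $S$. For each of these, apply the inductive hypothesis to $P(n+h)-P(n)$. By pigeonholing we obtain one positive integer $q'\leq R^{O(1)}$ with
\[ \nz{q'd\alpha_dh}\leq R^{O(1)}\epsilon/N^{d-1} \]
for at least $R^{-O(1)}N$ values of $h\in[N]$. The linear case now gives the required bound for $\alpha_d$.

Finally let $\ell\geq2$, and write $P=\sum_iP_i(n')n_1^i$ with $n'=(n_2,\dots,n_\ell)$. For a proportion at least $1/(2R)$ of the $n'$, the hypothesis holds for a proportion at least $1/(2R)$ of the $n_1$. The case $\ell=1$ and pigeonholing give one positive integer $q'\leq R^{O(1)}$ such that $\nz{q'P_i(n')}\leq R^{O(1)}\epsilon/N_1^i$ for all $i$, for a proportion at least $R^{-O(1)}$ of the $n'$. Apply induction on $\ell$ to each $q'P_i$, and multiply $q'$ by all the resulting integers.
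\end{proof}

\section{Linear flows on nilmanifolds}\label{sec-flows}

In this section $H/\Lambda$ has dimension $r$ and complexity at most $M$. We first show that a flow equidistributes in polynomial time unless its generator is extremely close to a proper rational subalgebra.

\begin{proposition}[Diophantine flows]\label{flow}
For each $A\geq1$ there is $C=C(A,r)\geq1$ with the following property. Let $K\subseteq H$ be a subalgebra of height at most $M$, and let $X\in K$ with $|X|\leq M$. Then at least one of the following holds.
\begin{enumerate}
\item For all $L\geq M^C$ and all Lipschitz $f$ on $K/\Lambda_K$, the discrepancy
\[ \Delta(f):=\frac1L\int_0^Lf(X^t)\,dt-\int_{K/\Lambda_K}f \]
satisfies $|\Delta(f)|\leq\|f\|/M$.
\item For some $R$ with $M\leq R\leq M^C$, there is a proper subalgebra $K'\subset K$ of height at most $R$ with $\dist(X,K')\leq R^{-A}$.
\end{enumerate}
\end{proposition}

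\begin{proof}
Put $K_1:=K$ and $K_{s+1}:=[K,K_s]$. These ideals have height $M^{O(1)}$. We prove by induction on $s$ the version of the proposition in which (i) is asserted only for $K_{s+1}$-invariant functions. For $s=0$ these are constant, and for $s=r$ there is no restriction. So let $s\geq1$, let $f$ be $K_{s+1}$-invariant with $\|f\|\leq1$, and suppose that (ii) fails. The constant $C$ will be chosen last.

If a linear form $\eta$ of height $M^{O(1)}$ vanishes on $K_2$ but not on $K$, then
\begin{equation}\label{dio}
|\eta(X)|\geq M^{-O_A(1)}.
\end{equation}
Indeed, $K':=K\cap\ker\eta$ is a proper subalgebra of height $M^{O(1)}$, and $|\eta(X)|$ is at least $M^{-O(1)}\dist(X,K')$.

\smallskip
\emph{Step 1: Fourier expansion.} Choose $Z_1,\dots,Z_k\in\Lambda\cap K_s$ of length $M^{O(1)}$ which form a basis of $K_s$ modulo $K_{s+1}$. Since $K_s$ is central modulo $K_{s+1}$, the function $\theta\mapsto f((\sum_i\theta_iZ_i)x)$ is $\Z^k$-periodic for each $x$, with Lipschitz constant $M^{O(1)}$. Let $f_\xi(x)$, for $\xi\in\Z^k$, be its Fourier coefficients. View $\xi$ as the linear form on $K_s$ which kills $K_{s+1}$ and takes $Z_i$ to $\xi_i$. Using centrality again, we have
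\begin{equation}\label{vertical}
\|f_\xi\|\leq1,\qquad f_\xi(zx)=e(\xi(z))f_\xi(x)\quad(z\in K_s).
\end{equation}
Taking a Fej\'er mean at $\theta=0$ approximates $f$ uniformly within $1/(4M)$ by a combination of the $f_\xi$ with $|\xi|\leq M^{O(1)}$, with coefficients in $[0,1]$. It therefore suffices to prove $|\Delta(f_\xi)|\leq\epsilon$ for these $\xi$, for a suitable $\epsilon=M^{-O(1)}$.

\smallskip
\emph{Step 2: a mean square estimate.} For $\xi\neq0$ put
\[ u_\xi(x):=\frac1T\int_0^Tf_\xi(X^tx)\,dt. \]
We claim that, for a suitable $T=M^{O_A(1)}$,
\begin{equation}\label{meansquare}
\int_{K/\Lambda_K}|u_\xi|^2\leq\epsilon^2/8.
\end{equation}
If $s=1$ then $f_\xi(X^tx)=e(t\xi(X))f_\xi(x)$. Hence $|u_\xi|\leq1/(T|\xi(X)|)$, and the claim follows from \eqref{dio}.

If $s\geq2$ then, as $K_s=[K,K_{s-1}]$, there is an integer vector $W\in K_{s-1}$ of length $M^{O(1)}$ for which the form $\eta(Y):=\xi([Y,W])$ is nonzero on $K$. This form kills $K_2$, because $[K_2,K_{s-1}]\subseteq K_{s+1}$. So it satisfies \eqref{dio}. For real $a,t$ we have $X^tW^a=zW^aX^t$ with $z\equiv at[X,W]$ modulo $K_{s+1}$. By \eqref{vertical},
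\[ f_\xi(X^tW^ax)=e(at\eta(X))f_\xi(X^tx)+O(|aW|). \]
Now substitute $W^ax$ for $x$ in the correlation
\[ I(t,t'):=\int_{K/\Lambda_K}f_\xi(X^tx)\overline{f_\xi(X^{t'}x)}\,dx\qquad(t\neq t'), \]
choosing $a$ so that $a(t-t')\eta(X)=\frac12$. This gives $I(t,t')=-I(t,t')+O(|aW|)$, whence
\[ |I(t,t')|\leq\min\big(1,M^{O_A(1)}/|t-t'|\big). \]
The left side of \eqref{meansquare} is the average of $I$ over $[0,T]^2$. It is thus at most $M^{O_A(1)}T^{-1/2}$, which proves the claim.

\smallskip
\emph{Step 3: passing to the orbit.} The functions $f_0$ and $|u_\xi|^2$ are $K_s$-invariant by \eqref{vertical}, and have norm $M^{O_A(1)}$ by \eqref{translate}. Apply the inductive hypothesis to them, with a sufficiently large power $M^{O_A(1)}$ in place of $M$. If $C$ is large enough, its second alternative is excluded by the failure of (ii). So for all $L\geq M^C$ these functions have discrepancy at most $\epsilon^2/8$ in magnitude. This deals with $f_0$.

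For $\xi\neq0$ we have $\int f_\xi=0$ by \eqref{vertical}. Shifting the interval $[0,L]$, and then using Cauchy--Schwarz and \eqref{meansquare}, we obtain
\[ |\Delta(f_\xi)|\leq\frac{2T}L+\Big(\frac1L\int_0^L|u_\xi(X^t)|^2\,dt\Big)^{1/2}\leq\frac{2T}L+\frac\epsilon2\leq\epsilon, \]
again provided that $C$ is large enough.
\end{proof}

If we are free to choose the length of the orbit, no Diophantine condition is needed.

\begin{corollary}[Equidistribution at some scale]\label{somescale}
Let $B\geq1$, and let $X\in H$ with $|X|\leq M$. Then there are a number $R$ with $M\leq R\leq M^{O_B(1)}$, a subalgebra $K$ of height at most $R$, and a positive integer $L\leq M^{O_B(1)}$, such that $\dist(X,K)\leq R^{-B}$ and
\[ \Big|\frac1L\int_0^Lf(X^t)\,dt-\int_{K/\Lambda_K}f\Big|\leq\frac{2\|f\|}M \]
for all Lipschitz $f$ on $H/\Lambda$.
\end{corollary}

\begin{proof}
Put $B_{-1}:=B$. For $0\leq k\leq r$ let $c_k:=C(B_{k-1}+1,r)$ be the constant of Proposition \ref{flow}, and put $B_k:=c\,c_k(B_{k-1}+1)$, where $c=c(r)$ is large. Consider pairs $(K,R)$ in which $R\geq M$, the subalgebra $K$ has height at most $R$, and
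\[ \dist(X,K)\leq R^{-B_k},\qquad k=\dim K. \]
We start from the pair $(H,M)$. Given a pair, apply Proposition \ref{flow} to the orthogonal projection $Y$ of $X$ onto $K$, with $R$ in place of $M$ and with $A=B_{k-1}+1$.

In case (ii) we obtain $K'\subsetneq K$ of height at most $R'$, where $R\leq R'\leq R^{c_k}$, with
\[ \dist(X,K')\leq R^{-B_k}+(R')^{-B_{k-1}-1}\leq(R')^{-B_{k-1}}. \]
Since the $B_k$ increase, $(K',R')$ is another such pair, and we continue with it. This happens at most $r$ times, so we reach case (i) with $R\leq M^{O_B(1)}$. Take $L:=\lceil R^{c_k}\rceil$. For $0\leq t\leq L$, Lemma \ref{coords}(i) gives
\[ |f(X^t)-f(Y^t)|\leq(RL)^{O(1)}R^{-B_k}\|f\|\leq\|f\|/M \]
if $c$ is large enough. The result follows.
\end{proof}

\section{Polynomial sequences as linear flows}\label{sec-lift}

\textsc{The Lie algebra of polynomial sequences.} For $k\geq0$, let $\PP_k$ be the space of polynomials $p(t)=\sum_jv_jt^j$ with $v_j\in G_{j+k}$, and put $\PP:=\PP_0$. For the pointwise bracket we have $[\PP_k,\PP_l]\subseteq\PP_{k+l}$. Thus $\PP$ is a nilpotent Lie algebra, its group law is pointwise multiplication, and each $\PP_k$ is an ideal. The next lemma goes back to Lazard \cite{lazard}.

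\begin{lemma}[Description of polynomial sequences]\label{poly}
Restriction to $\Z$ identifies $\PP$ with $\poly(\Z,G_\bullet)$.
\end{lemma}

\begin{proof}
If $p\in\PP_k$, then $p(\cdot+h)$ and $p$ have the same image in $\PP_k/\PP_{k+1}$, so $\partial_hp\in\PP_{k+1}$. As members of $\PP_k$ are $G_k$-valued, we get $\PP\subseteq\poly(\Z,G_\bullet)$.

For the converse, we show that a sequence $g:\Z\to G_k$ with $u:=\partial_1g\in\PP_{k+1}$ lies in $\PP_k$. This can then be applied to the $k$-fold derivative of a polynomial sequence for $k=d,\dots,0$ in turn. We have $g(n+1)-g(n)=b(u(n),g(n))$, where
\[ b(u,x):=ux-x=u+\tfrac12[u,x]+\cdots. \]
Every term here involves $u$, and $b(u,x)$ modulo $G_{i+1}$ depends on $x$ only modulo $G_i$. Suppose that $g\equiv p$ modulo $G_i$ for some $p\in\PP_k$; this holds for $i=1$ with $p=0$. Then $b(u,p)\in\PP_{k+1}$. Summation raises degrees by one, so there is $\tilde p\in\PP_k$ with $\tilde p(0)=g(0)$ and $\tilde p(\cdot+1)-\tilde p=b(u,p)$. It follows that $g\equiv\tilde p$ modulo $G_{i+1}$. After $d$ steps we have $g\in\PP_k$.
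\end{proof}

\textsc{The suspension.} Let $\X$ be a $Q$-rational Mal'cev basis for $G/\Gamma$ adapted to $G_\bullet$. Adjoin to $\PP$ the operation of differentiation, by setting
\[ H:=\R D\oplus\PP,\qquad[D,p]:=\dot p=dp/dt. \]
A triangular basis of $H$ is given by $D$ followed by the monomials $X_it^j$ with $X_i\in G_j$, ordered by increasing $i$ and, for equal $i$, by decreasing $j$. Each element of $H$ is uniquely a product $D^sp$ with $s\in\R$ and $p\in\PP$. By Taylor's formula,
\begin{equation}\label{shift}
D^spD^{-s}=p(\cdot+s).
\end{equation}
Hence
\[ \PP_\Gamma:=\{p\in\PP:p(\Z)\subseteq\Gamma\}\quad\text{and}\quad\Lambda:=\{D^np:n\in\Z,\ p\in\PP_\Gamma\} \]
are subgroups of $H$.

The quotient $H/\Lambda$ has complexity $Q^{O(1)}$. To see this, take $q\leq Q^{O(1)}$ with $q\Z^m\subseteq\Gamma\subseteq q^{-1}\Z^m$, by Lemma \ref{malcev}. Then $\PP_\Gamma$ contains each $p\in\PP$ with coefficients in $q\Z^m$. By interpolation, each member of $\PP_\Gamma$ has coefficients in $(d!q)^{-1}\Z^m$. Now apply \eqref{denoms} to the map $(s,p)\mapsto D^sp$ and to its inverse $x\mapsto(s,D^{-s}x)$, where $s$ is the $D$-coordinate of $x$.

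We can now prove the weak dichotomy.

\begin{proposition}[Short polynomial orbits]\label{short}
Let $G/\Gamma$ and $Q$ be as above, let $A\geq1$, and let $g\in\poly(\Z,G_\bullet)$. Suppose that $\|F\|_\Lip\leq1$ and $\int_{G/\Gamma}F=0$. Then at least one of the following holds.
\begin{enumerate}
\item For some positive integer $L\leq Q^{O_A(1)}$ we have $|\E_{0\leq n<L}F(g(n)\Gamma)|\leq1/Q$.
\item For some horizontal character $\eta$ with $0<|\eta|\leq Q^{O_A(1)}$ we have
\[ \nz{\eta(g(1))-\eta(g(0))}\leq(Q|\eta|)^{-A}. \]
\end{enumerate}
\end{proposition}

\begin{proof}
View $g$ as an element of $\PP$. Neither alternative changes if we multiply $g$ on the right by an element of $\PP_\Gamma$. By Lemma \ref{coords}(ii), applied to the basis $qX_it^j$, we may therefore assume that $|g|\leq Q^{O(1)}$.

Fix a Lipschitz function $\phi$ on $\R$ with support in $[0,1]$ and integral $1$, and define
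\[ \Phi(D^sp):=\sum_{n\in\Z}\phi(s-n)F(p(n)\Gamma). \]
By \eqref{shift}, $\Phi$ is right $\Lambda$-invariant. Also $\|\Phi\|\leq Q^{O(1)}$. To check this it suffices to compare $\Phi(vD^sp)$ with $\Phi(D^sp)$ for $0\leq s<1$ and $|v|\leq1$. Write $v=D^ay$ with $y\in\PP$, so that $|a|,|y|\leq Q^{O(1)}|v|$. Then
\[ \Phi(vD^sp)=\sum_{|n|\leq1}\phi(a+s-n)F\big(y(n-s)p(n)\Gamma\big), \]
and the bound follows from Lemma \ref{malcev}.

Put $f(x):=\Phi(gx)$ and
\begin{equation}\label{generator}
X:=g^{-1}Dg=e^{-\ad g}D\in D+\dot g+[\PP,\PP].
\end{equation}
Then $\|f\|$ and $|X|$ are at most $Q^{O(1)}$. Since $f(X^t)=\Phi(D^tg)$, for each positive integer $L$ we have
\[ \frac1L\int_0^Lf(X^t)\,dt=\E_{0\leq n<L}F(g(n)\Gamma). \]
Apply Corollary \ref{somescale}, with $M=Q^{O(1)}$ so large that $M\geq Q$ and $2\|f\|/M\leq1/Q$, and with $B=O_A(1)$ to be chosen below. We obtain $R$, $K$ and $L$, and (i) holds if $\int_{K/\Lambda_K}f=0$. The space $J:=K\cap\PP$ is an ideal of $K$ of height $R^{O(1)}$. We consider the evaluation homomorphisms $J\to G$, $y\mapsto y(n)$, for $n\in\Z$.

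\smallskip
\emph{Case 1: every evaluation is surjective.} Each evaluation maps $\Lambda_J$ into $\Gamma$, and so carries the invariant probability measure of $J/\Lambda_J$ to that of $G/\Gamma$. Given $x\in K$, write $gx=D^sp$. Then
\[ \int_{J/\Lambda_J}f(xy)\,dy=\sum_n\phi(s-n)\int_{J/\Lambda_J}F(p(n)y(n)\Gamma)\,dy=0. \]
On the other hand,
\[ \int_{K/\Lambda_K}f=\int_{K/\Lambda_K}\int_{J/\Lambda_J}f(xy)\,dy\,dx. \]
(The right side is well defined because conjugation by $\Lambda_K$ preserves the measure on $J/\Lambda_J$. As a functional of $f$ it is a $K$-invariant probability measure, so it equals the left side.) Thus (i) holds.

\smallskip
\emph{Case 2: the evaluation at some $n$ is not surjective.} Its image is a proper subalgebra, so some nonzero linear form $\eta$ on $G$ kills both this image and $[G,G]$.

Since $\dist(X,\PP)=1>\dist(X,K)$, we have $K\not\subseteq\PP$. So $K=\R(D+w)\oplus J$ for some $w\in\PP$ of height at most $R$. If $y\in J$, then $[D+w,y]\in J$ and $\eta\circ[D+w,y]=\eta\circ\dot y$. The real polynomials $\eta\circ y$, $y\in J$, therefore form a space closed under differentiation. They all vanish at $n$, so they all vanish identically.

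We have shown that the conditions
\[ \eta([G,G])=0,\qquad\eta\circ y=0\quad(y\in J) \]
have a nonzero solution. They form a rational linear system of height $R^{O(1)}$, so we may replace $\eta$ by a nonzero integer solution of size $R^{O(1)}$. After multiplying by a positive integer of size $R^{O(1)}$, we may also assume that $\eta(\Gamma)\subseteq\Z$ and $\int_0^1\eta(w(t))\,dt\in\Z$. The linear form
\[ \lambda(aD+p):=\int_0^1\eta\big(p(t)-aw(t)\big)\,dt \]
vanishes on $K$ and has norm $R^{O(1)}$. By \eqref{generator}, $\lambda(X)\equiv\eta(g(1))-\eta(g(0))$ modulo $1$. Hence
\[ 0<|\eta|\leq R^c,\qquad\nz{\eta(g(1))-\eta(g(0))}\leq R^{c-B} \]
for some $c=O(1)$ which does not depend on $B$. As $Q\leq R\leq Q^{O_B(1)}$, the choice $B:=c+(c+1)A$ gives (ii).
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

We now prove Theorem \ref{multi}. We may assume that $m\geq1$ and, at the cost of a factor $2^d$, that the $N_i$ are integers. If the $N_i$ all equal some $N<\delta^{-C}$, take $\eta$ to be the first coordinate of $\psi$. This is a horizontal character with $|\eta|=1$ and $\|\eta\circ g\|_{C^\infty[\vec N]}\leq N^d$. So assume that every $N_i$ is at least $\delta^{-C}$.

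Put $Q:=6/\delta$. After subtracting a constant from a test function and rescaling, we have
\[ \|F\|_\Lip\leq1,\qquad\int_{G/\Gamma}F=0,\qquad|\E_{n\in[\vec N]}F(g(n)\Gamma)|\geq3/Q. \]
Let $A=O(1)$ be a large constant; we choose $A$ first and $C$ afterwards. Let the integer $L_0\leq Q^{O_A(1)}$ bound both $L$ and $|\eta|$ in Proposition \ref{short}, and put $N_i':=\lfloor N_i/(\ell QL_0)\rfloor$.

For $(n,h)\in[\vec N]\times[\vec N']$, the sequence $j\mapsto g(n+jh)$ lies in $\poly(\Z,G_\bullet)$, directly from the definition. Call $(n,h)$ \emph{good} if this sequence satisfies Proposition \ref{short}(i), and \emph{bad} otherwise.

\medskip
\textsc{Many pairs are bad.} Fix $h$, and traverse each maximal progression of difference $h$ in $[\vec N]$ from its first term, as follows. Suppose that we are at $n$. If $(n,h)$ is good and $n+L_0h\in[\vec N]$, remove the block $n,n+h,\dots,n+(L-1)h$ given by (i) and move to $n+Lh$. Otherwise set $n$ aside and move to $n+h$.

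This partitions $[\vec N]$ into blocks and points set aside. On each block the average of $F(g(\cdot)\Gamma)$ has magnitude at most $1/Q$. The proportion of points with $n+L_0h\notin[\vec N]$ is at most $\sum_iL_0N_i'/N_i\leq1/Q$. The overall average has magnitude at least $3/Q$, so $(n,h)$ is bad for a proportion at least $1/Q$ of the $n$. This is true for every $h\in[\vec N']$.

\medskip
\textsc{Selecting one character.} Each bad pair has a character $\eta$ with $0<|\eta|\leq L_0$ and
\begin{equation}\label{recur}
\nz{\eta(g(n+h))-\eta(g(n))}\leq(Q|\eta|)^{-A}.
\end{equation}
Since $\sum_{\eta\neq0}|\eta|^{-m-1}=O(1)$, one such $\eta$ satisfies \eqref{recur} for a proportion $\gg Q^{-1}|\eta|^{-m-1}$ of all pairs. This proportion is at least $1/R$, where $R:=(Q|\eta|)^c$ and $c$ depends only on $m$.

All $(d+1)$-fold differences of $P:=\eta\circ g$ vanish, so $P(n)=\sum_j\alpha_jn^j$ is a real polynomial of degree at most $d$. Apply Lemma \ref{vino} to the polynomial $P(n+h)-P(n)$ in $2\ell$ variables, on $[\vec N]\times[\vec N']$, with $\epsilon=(Q|\eta|)^{-A}$. The hypothesis on $\epsilon$ holds once $A\geq c\,C_0(d,2\ell)$. With $A$ fixed, $R$ and $L_0$ are at most $Q^{O(1)}$, and the hypothesis on the side lengths holds if $C$ is large.

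For $j\neq0$ the coefficient of $n^0h^j$ is $\alpha_j$. So some positive integer $q\leq Q^{O(1)}$ satisfies
\[ \nz{q\alpha_j}\leq Q^{O(1)}/(\vec N')^j\leq Q^{O(1)}/\vec N^j\qquad(j\neq0). \]
Each monomial $n^j$ is a combination, with bounded integer coefficients, of the products $\prod_i\binom{n_i}{k_i}$ with $k_i\leq j_i$. Therefore $\|q\eta\circ g\|_{C^\infty[\vec N]}\leq Q^{O(1)}$, and $q\eta$ is the required character. This proves Theorem \ref{multi}, and with it Theorem \ref{main}. \qed

\section{Deduction of the factorization theorem}\label{sec-factor}

We prove Theorem \ref{factor}, working in the group $\PP=\poly(\Z,G_\bullet)$. Put $Q:=2M_0$, and take $q\leq Q^{O(1)}$ with $q\Z^m\subseteq\Gamma\subseteq q^{-1}\Z^m$. For $R\geq Q$, an \emph{$R$-factorization} consists of a subalgebra $G'$ of height at most $R$ and an identity $g=\varepsilon g'\gamma$ in $\PP$ such that
\begin{itemize}
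\item the coefficients of $t\mapsto\varepsilon(Nt)$ have length at most $R$;
\item $g'$ is $G'$-valued and $g'(0)=0$;
\item the coefficients of $\gamma$ are rational, with a common denominator $k\leq R$.
\end{itemize}
One exists with $G'=G$ and $R=Q^{O(1)}$. Indeed, by Lemma \ref{coords}(ii) we can write $g(0)=\varepsilon\gamma$ with constants satisfying $|\varepsilon|\leq Q^{O(1)}$ and $\gamma\in\Gamma$.

An $R$-factorization satisfies every conclusion of the theorem except perhaps equidistribution, for some integer $M$ with $R\leq M\leq R^{O(1)}$. First, Lemma \ref{subbasis} supplies an $M$-rational basis $\X'$ of the required height, adapted to the filtration $G'\cap G_i$. Next, for $n\in[N]$ we have $|\varepsilon(n)|\leq R^{O(1)}$ and $|\varepsilon(n)-\varepsilon(n-1)|\leq R^{O(1)}/N$. So (i) follows from Lemmas \ref{coords}(i) and \ref{malcev}. For (iii), note that $\gamma(n)^{qk}\in q\Z^m\subseteq\Gamma$. Moreover $\gamma(n)^{-1}\gamma(n+h)$ is a polynomial in $n$ and $h$ which vanishes at $h=0$, and its coefficients have a common denominator $k'\leq R^{O(1)}$. Hence $qk'$ is a period of $\gamma(n)\Gamma$.

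Suppose that (ii) fails on a progression $\{a+bn:n\in[N']\}\subseteq[N]$ with $N'\geq N/M^A$ terms. We may take $|a|\leq N$ and $1\leq b\leq2M^A$. Apply Theorem \ref{main} to $g'(a+bn)$ on $G'/\Gamma'$, with $\delta=M^{-A-2}$. We obtain a horizontal character $\eta$ of $G'$ with $0<|\eta|\leq R^{O_A(1)}$ and
\[ \eta(g'(a+bn))=\beta_0+\sum_{j=1}^d(k_j+\beta_j)\binom nj, \]
where $k_j\in\Z$ and $|\beta_j|\leq R^{O_A(1)}/N^j$ for $j\geq1$. Write $g'(t)=\sum_{j\geq1}v_jt^j$, so that $v_j\in G'\cap G_j$. Substituting $n=(t-a)/b$ in this polynomial identity, we find that
\[ \eta(v_j)=\rho_j+\theta_j,\qquad d!\,b^d\rho_j\in\Z,\qquad|\theta_j|\leq R^{O_A(1)}/N^j. \]

If $\eta$ vanishes on $G'\cap G_j$, put $w_j:=0$. Otherwise some member $Y$ of $\X'$ lies in $G_j$ and has $\eta(Y)\neq0$, and we put $w_j:=Y/\eta(Y)$. Define elements of $\PP$ by
\[ \varepsilon_1(t):=\sum_{j\geq1}\theta_jw_jt^j,\qquad\gamma_1(t):=\sum_{j\geq1}\rho_jw_jt^j,\qquad g'':=\varepsilon_1^{-1}g'\gamma_1^{-1}. \]
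These are $G'$-valued, and $\eta\circ g''=0$. By Lemma \ref{coords}(i), the identity $g=(\varepsilon\varepsilon_1)g''(\gamma_1\gamma)$ is an $R^{O_A(1)}$-factorization with the smaller subalgebra $\ker\eta\subset G'$. This can happen at most $m$ times, and when the process stops we have Theorem \ref{factor}. \qed

\appendix

\section{Coordinates and bases}

These facts are standard; compare \cite[Chapter 5]{cg} and \cite[Appendix A]{gt}. Call a polynomial map $\Psi:\R^r\to\R^{r'}$ \emph{$M$-controlled} if it has degree $O(1)$, no constant term, and coefficients of height $M^{O(1)}$. Given such a map and a positive integer $q$, clearing denominators gives a positive integer $q'\leq(qM)^{O(1)}$ with
\begin{equation}\label{denoms}
\Psi(q'\Z^r)\subseteq q\Z^{r'},\qquad\Psi(q^{-1}\Z^r)\subseteq(q')^{-1}\Z^{r'}.
\end{equation}

\begin{lemma}[Triangular coordinates]\label{coords}
Let $H$ have a triangular basis $e_1,\dots,e_r$ with structure constants of height at most $M$.
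\begin{enumerate}
\item Multiplication is $M$-controlled, and $|xy^{-1}|\leq(M+|x|+|y|)^{O(1)}|x-y|$.
\item Let $Y_1,\dots,Y_k$ be a triangular basis of a subalgebra $K$. Right multiplication by $Y_i^u$ adds $u$ to the $Y_i$-coordinate and preserves the earlier coordinates. Consequently, right multiplication by integer powers of $Y_1,\dots,Y_k$ in turn brings all coordinates of any $x\in K$ into $[0,1)$.
\item A subalgebra $K$ of height at most $R$ has a triangular basis of integer vectors of length $R^{O(1)}$, whose final segments span the spaces $K\cap\Span(e_i,\dots,e_r)$. If $\Lambda$ is as in Definition \ref{complexity}, then $K/\Lambda_K$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (i) follows from the Baker--Campbell--Hausdorff formula. The second follows because $xy^{-1}$ vanishes when $x=y$. For (ii), note that $xY_i^u-x-uY_i$ is a sum of brackets involving $Y_i$, and so lies in $\Span(Y_{i+1},\dots,Y_k)$. For (iii), put a basis of $K$ into row echelon form and clear denominators. The resulting basis $Y_1,\dots,Y_k$ is triangular because $e_1,\dots,e_r$ is. Compactness follows from (ii), applied to $qY_1,\dots,qY_k\in\Lambda_K$.
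\end{proof}

\begin{lemma}[Mal'cev bases have small complexity]\label{malcev}
Let $\X$ be a $Q$-rational Mal'cev basis for $G/\Gamma$ adapted to $G_\bullet$. In this basis $G/\Gamma$ has complexity $Q^{O(1)}$, and $d_\X(vx,x)\leq Q^{O(1)}|v|$ for all $v,x\in G$.
\end{lemma}

\begin{proof}
The basis is triangular because $[G,G_j]\subseteq G_{j+1}$. By Lemma \ref{coords}, $\psi^{-1}$ is $Q$-controlled, and the $i$th coordinate of $\psi^{-1}(u)$ is $u_i$ plus a polynomial in $u_1,\dots,u_{i-1}$. Back substitution shows that $\psi$ is also $Q$-controlled. As $\Gamma=\psi^{-1}(\Z^m)$, the complexity bound follows from \eqref{denoms}. If $|v|\leq1$ then $d_\X(vx,x)\leq|\psi(v)|\leq Q^{O(1)}|v|$. In general, write $v=(v/k)^k$ with $k$ a large integer and use the triangle inequality.
\end{proof}

The last lemma is needed only for Theorem \ref{factor}.

\begin{lemma}[Mal'cev bases for subgroups]\label{subbasis}
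In the setting of Lemma \ref{malcev}, let $G'$ be a subalgebra of height at most $R$, where $R\geq Q$. Then $G'/(\Gamma\cap G')$ has an $R^{O(1)}$-rational Mal'cev basis, adapted to the filtration $G'\cap G_j$, whose members have height $R^{O(1)}$.
\end{lemma}

\begin{proof}
Take $q\leq Q^{O(1)}$ with $q\Z^m\subseteq\Gamma\subseteq q^{-1}\Z^m$. Let $Y_1,\dots,Y_k\in\Gamma$ be $q$ times the basis in Lemma \ref{coords}(iii). The ideals $V_i:=\Span(Y_i,\dots,Y_k)$ of $G'$, with $V_{k+1}:=0$, include all the $G'\cap G_j$.

The $Y_i$-coordinate is a homomorphism $V_i\to\R$ with kernel $V_{i+1}$. It is a rational linear form, so it maps $\Gamma\cap V_i$ onto a discrete group, which contains $1$. Choose $X_i'\in\Gamma\cap V_i$ mapping to the positive generator of this group. By Lemma \ref{coords}(ii) we may take its later coordinates to lie in $[0,1)$. Then $X_i'\in q^{-1}\Z^m$ has length $R^{O(1)}$, and hence height $R^{O(1)}$.

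Each $x\in V_i$ is uniquely $(X_i')^ux'$ with $u\in\R$ and $x'\in V_{i+1}$. Moreover $x\in\Gamma$ exactly when $u\in\Z$ and $x'\in\Gamma$. By downward induction on $i$, the $X_i'$ form a Mal'cev basis. Cramer's rule bounds the heights of its structure constants.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cg} L.~Corwin and F.~P.~Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem{ff} L.~Flaminio and G.~Forni, \emph{On effective equidistribution for higher step nilflows}, arXiv:1407.3640.

\bibitem{furstenberg} H.~Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. \textbf{83} (1961), 573--601.

\bibitem{furstenberg-book} H.~Furstenberg, \emph{Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, 1981.

\bibitem{gt} B.~Green and T.~Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. (2) \textbf{175} (2012), 465--540; arXiv:0709.3562.

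\bibitem{erratum} B.~Green and T.~Tao, \emph{On the quantitative distribution of polynomial nilsequences -- erratum}, arXiv:1311.6170.

\bibitem{lgreen} L.~W.~Green, \emph{Spectra of nilflows}, Bull. Amer. Math. Soc. \textbf{67} (1961), 414--415.

\bibitem{kw} Y.~Katznelson and B.~Weiss, \emph{A simple proof of some ergodic theorems}, Israel J. Math. \textbf{42} (1982), 291--296.

\bibitem{lazard} M.~Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{71} (1954), 101--190.

\bibitem{leibman} A.~Leibman, \emph{Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 201--213.

\bibitem{leng} J.~Leng, \emph{Efficient equidistribution of nilsequences}, arXiv:2312.10772.

\bibitem{parry} W.~Parry, \emph{Dynamical systems on nilmanifolds}, Bull. London Math. Soc. \textbf{2} (1970), 37--40.

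\bibitem{tt} T.~Tao and J.~Ter\"av\"ainen, \emph{Quantitative bounds for Gowers uniformity of the M\"obius and von Mangoldt functions}, arXiv:2107.02158.

\bibitem{venkatesh} A.~Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. (2) \textbf{172} (2010), 989--1094.

\end{thebibliography}

\end{document}
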